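\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\e}{\epsilon}
\newcommand{\ds}{\displaystyle}

\begin{document}
\title{A short proof of the sharp anisotropic Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Ye found the best constant in Li-Yan's anisotropic Hardy inequality
$$\int_{\R^n}|x'|^{p(\alpha+1)}|x|^{p\beta}|\nabla u|^p dx\geq C\int_{\R^n}|x'|^{p\alpha}|x|^{p\beta}|u|^p dx,\quad \forall\; u\in C_c^1(\R^n),$$
for $p=2$ and all admissible $\alpha,\beta$. We give a one page proof of their theorem, which yields the inequality and its sharpness together. A change of unknown shows how the best constant varies along certain curves of exponents. Each curve ends at a weight which is not locally integrable, and one fixed cut-off function shows that the best constant tends to zero there. The same idea covers $p\geq 1$ with $\beta\geq 0$, and singular subspaces of any dimension.
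\end{abstract}
\maketitle

\noindent
{\footnotesize {\bf 2020 MSC:} {\sl 26D10, 35A23, 46E35}}

\noindent
{\footnotesize {\bf Keywords:} {\sl Hardy inequality, anisotropic weight, best constant}}

\section{Introduction}

In their work \cite{LY} on the stability of homogeneous stationary solutions of the Navier-Stokes equations, Li-Yan were led to the estimate
\begin{equation}\label{model}
\int_{\R^3}\frac{|x'|}{|x|}|\nabla u|^2dx\geq C\int_{\R^3}\frac{u^2}{|x'||x|}dx,\quad\forall\; u\in C_c^1(\R^3).
\end{equation}
Throughout, $x'=(x_1,\ldots,x_{n-1},0)$ is the projection of $x\in\R^n$, and functions are real valued. The estimate \eqref{model} belongs to the following family, see \cite[Theorem 1.3]{LY} and \cite{LY2}.

\smallskip
\noindent
{\bf Theorem A.} {\it If $n\geq 2$, $p\geq 1$ and
\begin{equation}\label{cond}
a:=n-1+p\alpha>0,\qquad b:=n+p(\alpha+\beta)>0,
\end{equation}
then for some $C=C(n,p,\alpha,\beta)>0$,
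\begin{equation}\label{ly}
\int_{\R^n}|x'|^{p(\alpha+1)}|x|^{p\beta}|\nabla u|^p dx\geq C\int_{\R^n}|x'|^{p\alpha}|x|^{p\beta}|u|^p dx,\quad \forall\; u\in C_c^1(\R^n).
\end{equation}}

Condition \eqref{cond} says exactly that the weight on the right is integrable on the unit ball $\B^n$, since in spherical coordinates
\begin{equation}\label{polar}
\int_{\B^n}|x'|^{p\alpha}|x|^{p\beta}dx=c_n\int_0^1r^{b-1}dr\int_0^{\pi/2}(\sin\varphi)^{a-1}d\varphi,\qquad c_n>0.
\end{equation}
The aim of this note is a short proof of the main theorem of Huang-Ye \cite[Theorem 1.1]{HY}.

\begin{thm}\label{thm1}
Let $n\geq2$, $p=2$ and assume \eqref{cond}. The largest constant for which \eqref{ly} holds is
\begin{equation}\label{const}
\frac{(n-1+2\alpha)^2-\big[\sqrt{\max(K,1)}-1\big]^2}{4},\quad\mbox{where }\; K=-4\beta(n+2\alpha+\beta).
\end{equation}
\end{thm}

A few more lines give their result for general $p$, see \cite[Theorem 1.2]{HY}.

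\begin{thm}\label{thm2}
Let $n\geq 2$, $p\geq1$ and assume \eqref{cond}. The largest constant in \eqref{ly} equals $\big(\frac{n-1+p\alpha}{p}\big)^p$ if $\beta\geq0$. It is at least $\big(\frac{n-1+p\alpha+p\beta}{p}\big)^p$ if $\beta<0$ and $p(\alpha+\beta)>1-n$.
\end{thm}

In \cite{HY}, the lower bound in Theorem \ref{thm1} comes from a constrained optimization over the functions $|x'|^\theta|x|^\lambda$. Sharpness is then proved by asymptotic expansions for three families of test functions, according to the sign of $K-1$. Musina-Nazarov \cite{MN} obtained the constant independently, for singular subspaces of any dimension, as part of a wider study involving a minimization problem on the sphere and positive supersolutions; see section \ref{sec4}.

\medskip
We regard instead the best constant as a function $C(a,b)$ on the quadrant $\{a>0,\,b>0\}$. For $p=2$ we have $K=(a+1)^2-b^2$, and the proof consists of two observations:
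\begin{itemize}
\item $C(a,b)$ tends to zero at the boundary of the quadrant, because \eqref{polar} diverges there;
\item $C(a,b)-a^2/4$ is constant on each level curve of $K$.
\end{itemize}
Every level curve runs into the boundary, at a point with abscissa $\sqrt{\max(K,1)}-1$, and \eqref{const} follows. Thus there is no supersolution to optimize and no asymptotic expansion to compute. The second observation comes from absorbing the weight into the unknown, together with the familiar identity
\begin{equation}\label{E}
\int_\Omega V|\nabla v-v\vec F|^2dx=\int_\Omega V|\nabla v|^2dx+\int_\Omega\big[{\rm div}(V\vec F)+V|\vec F|^2\big]v^2dx,\quad\forall\; v\in C_c^1(\Omega).
\end{equation}
It holds for $V$, $\vec F$ of class $C^1$ on an open set $\Omega$: expand the square and integrate $-V\vec F\cdot\nabla(v^2)$ by parts. Neither Theorem A nor any other cited result is used in the proofs.

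\begin{Rem}
The ingredients are classical. Absorbing a radial weight into the unknown is standard, see for instance Catrina-Wang \cite{CW}. Cora-Musina-Nazarov \cite{CMN} remove the factor $|x|^{\beta}$ in this way from Hardy-Sobolev inequalities with mixed weights, and the coefficient $K/4$ appears in their formula. Removing the whole weight from the gradient term turns \eqref{ly} with $p=2$ into a Hardy inequality with the potentials $|x'|^{-2}$ and $|x|^{-2}$. Inequalities of that kind were characterized by Filippas-Tertikas-Tidblom \cite{FTT,FTT2}; in \cite{FTT}, sharpness is proved with products of powers and logarithmic cut-offs which, as usual, make the denominator of the quotient diverge. What we add is to move the weight along a level curve of $K$ while the test function stays fixed, so that one limit determines the constant.
\end{Rem}

\section{Proof of Theorem \ref{thm1}}\label{sec2}

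Write $s=|x'|$, $r=|x|$, $\rho=s^\alpha r^\beta$ and $\Omega=\R^n\backslash\{x'=0\}$. For fixed $n$ and $p$, the map $(\alpha,\beta)\mapsto(a,b)$ is an affine bijection of $\R^2$, so we may take $a,b$ as parameters. For $a,b>0$, the best constant in \eqref{ly} is
$$C(a,b)=\inf_{u\in C_c^1(\R^n)\backslash\{0\}}Q(u),\quad\mbox{where }\; Q(u)=\frac{\int_{\R^n}s^p\rho^p|\nabla u|^pdx}{\int_{\R^n}\rho^p|u|^pdx}.$$

\begin{lem}\label{lem}
Let $p\geq 1$ and $a,b>0$.
\begin{itemize}
\item[(i)] $C(a,b)$ is also the infimum of $Q$ over $C_c^1(\Omega)\backslash\{0\}$.
\item[(ii)] $C(a,b)\to0$ when $(a,b)$ tends to a point $(a_0,b_0)\in\R^2$ with $a_0b_0=0$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $\eta\in C_c^1(-2,2)$ with $\eta=1$ on $[-1,1]$.

(i) Given a nonzero $u\in C_c^1(\R^n)$, let $u_\e=[1-\eta(s/\e)]u\in C_c^1(\Omega)$. The functions $u_\e$ and $s\nabla u_\e$ are bounded uniformly in $\e$, vanish outside the support of $u$, and converge pointwise in $\Omega$ to $u$ and $s\nabla u$ as $\e\to0^+$. Since $\rho^p\in L^1_{loc}(\R^n)$, dominated convergence gives $Q(u_\e)\to Q(u)$.

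(ii) Take $u=\eta(r)$. Its gradient is supported in $\{1\leq r\leq2\}$, where
$$s^p\rho^p=s^{2-n}\cdot s^{a+p-1}r^{p\beta}\leq Ms^{2-n},$$
with $M$ independent of $(a,b)$ near $(a_0,b_0)$. As $s^{2-n}\in L^1_{loc}(\R^n)$, the numerator of $Q(u)$ stays bounded. The denominator is at least $\int_{\B^n}\rho^pdx$, which tends to $+\infty$ by Fatou's lemma, because \eqref{polar} is infinite at $(a_0,b_0)$. Hence $0\leq C(a,b)\leq Q(u)\to0$.
\end{proof}

Now let $p=2$. The map $u\mapsto v=\rho u$ is a bijection of $C_c^1(\Omega)$, and
$$\rho\nabla u=\nabla v-v\vec F\quad\mbox{with }\;\vec F=\alpha\frac{x'}{s^2}+\beta\frac{x}{r^2}.$$
Since $s^2/r^2$ is homogeneous of degree zero and $x\cdot x'=s^2$, we have
$${\rm div}(s^2\vec F)=(n-1)\alpha+n\beta\frac{s^2}{r^2},\qquad s^2|\vec F|^2=\alpha^2+(2\alpha\beta+\beta^2)\frac{s^2}{r^2}.$$
So \eqref{E} with $V=s^2$ reads
\begin{equation}\label{key}
\int_\Omega s^2\rho^2|\nabla u|^2dx-\frac{a^2}{4}\int_\Omega\rho^2u^2dx=\int_\Omega s^2|\nabla v|^2dx-\frac14\int_\Omega\Big[(n-1)^2+K\frac{s^2}{r^2}\Big]v^2dx.
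\end{equation}
Divide by $\int_\Omega\rho^2u^2dx=\int_\Omega v^2dx$ and take the infimum. By Lemma \ref{lem}(i), {\it the number $C(a,b)-a^2/4$ depends on $(a,b)$ only through $K=(a+1)^2-b^2$.}

\medskip
Fix $a,b>0$, hence $K$, and set
$$a_0=\sqrt{\max(K,1)}-1,\qquad b(t)=\sqrt{(t+1)^2-K}\quad\mbox{for }\; t\geq a_0.$$
For $t>a_0$, the point $(t,b(t))$ has positive coordinates and the same value of $K$ as $(a,b)$. Moreover $a_0b(a_0)=0$, since $(a_0+1)^2$ equals $1$ or $K$. By Lemma \ref{lem}(ii),
$$C(a,b)-\frac{a^2}{4}=\lim_{t\to a_0^+}\Big[C\big(t,b(t)\big)-\frac{t^2}{4}\Big]=-\frac{a_0^2}{4}.$$
This is \eqref{const}. \qed

\begin{Rem}
The constant is positive, because $a>0$ and $(a+1)^2>K$ imply $a>a_0\geq 0$. For \eqref{model} we have $a=b=1$ and $K=3$. The level curve ends at $(\sqrt3-1,0)$, which gives the value $\frac{2\sqrt3-3}{4}$ found in \cite{HY}.
\end{Rem}

\begin{Rem}
The identity \eqref{key} holds for all real exponents, in particular for the weight $\rho_0$ with parameters $(a_0,b(a_0))$. Writing it for $\rho$ and for $\rho_0$ with the same $v$, we get
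$$\int_\Omega s^2\rho^2|\nabla u|^2dx-C(a,b)\int_\Omega\rho^2u^2dx=\int_\Omega s^2\rho_0^2\Big|\nabla\Big(\frac{\rho u}{\rho_0}\Big)\Big|^2dx,\quad\forall\; u\in C_c^1(\Omega).$$
For $K\geq1$, the ratio $\rho_0/\rho$ is the function $|x'|^\theta|x|^\lambda$ selected by the optimization in \cite{HY}.
\end{Rem}

\section{Proof of Theorem \ref{thm2}}

We keep the notation of section \ref{sec2}. The lower bounds follow from the usual divergence argument. Let $\kappa=a+p\min(\beta,0)$, which is positive in both cases of the theorem. In $\Omega$,
$${\rm div}(\rho^px')=\Big(a+p\beta\frac{s^2}{r^2}\Big)\rho^p\geq\kappa\rho^p.$$
For $u\in C_c^1(\Omega)$, multiply by the Lipschitz function $|u|^p$, integrate by parts and apply H\"older's inequality:
$$\kappa\|\rho u\|_{L^p}^p\leq p\int_\Omega s\rho^p|u|^{p-1}|\nabla u|dx\leq p\|\rho u\|_{L^p}^{p-1}\|s\rho\nabla u\|_{L^p}.$$
Thus $C(a,b)\geq(\kappa/p)^p$ by Lemma \ref{lem}(i).

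\medskip
It remains to prove $C(a,b)\leq (a/p)^p$ for $\beta\geq0$. Let $0<t<a$ and $\delta=(a-t)/p$. The weight $\widetilde\rho=s^{-\delta}\rho$ has the positive parameters $(t,t+1+p\beta)$. For $v\in C_c^1(\Omega)$ and $u=s^{-\delta}v$, we have
$$\rho u=\widetilde\rho v,\qquad s\rho|\nabla u|\leq s\widetilde\rho|\nabla v|+\delta\widetilde\rho|v|.$$
Minkowski's inequality and Lemma \ref{lem}(i) then give
$$C(a,b)^{1/p}\leq C(t,t+1+p\beta)^{1/p}+\frac{a-t}{p}.$$
By Lemma \ref{lem}(ii), the right hand side tends to $a/p$ as $t\to0^+$. \qed

\section{Further remarks}\label{sec4}

The proof does not depend on the singular set being a line. Let $1\leq k\leq n-1$, $m=n-k$ and $y=(x_1,\ldots,x_k,0,\ldots,0)$. The best constant in this setting is due to Musina-Nazarov \cite[Theorems 1.3 and 5.4]{MN}. In our notation it is as follows.

\smallskip
\noindent
{\bf Theorem B.} {\it Assume $k+2\alpha>0$ and $n+2\alpha+2\beta>0$, and let $K$ be as in \eqref{const}. Then
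$$\inf_{u\in C_c^1(\R^n)\backslash\{0\}}\frac{\ds\int_{\R^n}|y|^{2\alpha+2}|x|^{2\beta}|\nabla u|^2dx}{\ds\int_{\R^n}|y|^{2\alpha}|x|^{2\beta}u^2dx}=\frac{(k+2\alpha)^2-\big[\sqrt{\max(K,m^2)}-m\big]^2}{4}.$$}

To prove it, repeat section \ref{sec2} with $y$ in place of $x'$, and with $a=k+2\alpha$, $b=n+2\alpha+2\beta$. The angular integral in \eqref{polar} acquires the factor $(\cos\varphi)^{m-1}$, so \eqref{polar} is still finite exactly when $a,b>0$. In the proof of Lemma \ref{lem}, the function $s^{2-n}$ becomes $s^{1-k}$, which is again locally integrable. As ${\rm div}\,y=k$, the identity \eqref{key} holds with $k^2$ in place of $(n-1)^2$. Finally $K=(a+m)^2-b^2$, so the level curve is
$$b(t)=\sqrt{(t+m)^2-K},\qquad t>a_0=\sqrt{\max(K,m^2)}-m.$$
Again $a_0b(a_0)=0$, and letting $t\to a_0^+$ gives $C(a,b)=(a^2-a_0^2)/4$. \qed

\end{document}
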